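\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\M}{\mathcal{M}_d^*}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title[Inaccessible hyperbolic components]{Inaccessible hyperbolic components of the Multicorns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Inou and Mukherjee proved that the parameter rays of the multicorn $\M$ which approach a hyperbolic component of odd period $k>1$ fail to land. We prove that for almost all of these components, no curve whatsoever in the complement of $\M$ lands, and we count the exceptions. The tricorn has about $2^{k-1}$ components of odd period $k$, and the number of accessible ones is comparable to $2^k/k$. For $d\geq3$, the proportion of accessible components is exponentially small.

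We also show that the tricorn has undecorated parabolic arcs of arbitrarily high period at a definite distance from its axes of symmetry, contrary to what numerical experiments had suggested.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
For $d\geq2$ and $c\in\C$, let $f_c(z)=\overline z^d+c$, and let $K(f_c)$ be the set of points with bounded orbit under $f_c$.

\begin{definition}
The \emph{multicorn} $\M$ is the set of parameters $c$ for which $K(f_c)$ is connected; $\mathcal M_2^*$ is the \emph{tricorn}. A point of $\partial\M$ is \emph{accessible} if some curve in $\C\setminus\M$ lands at it. A hyperbolic component $H$ is accessible if some point of $\partial H$ is. An arc in $\partial H$ is \emph{undecorated} if it has a neighborhood disjoint from $\M\setminus\overline H$.
\end{definition}

Nakane \cite{Na} showed that the multicorns are connected, and his proof provides them with parameter rays. Their hyperbolic components were described in \cite{NS,MNS}. Those of even period are accessible, as in the Mandelbrot set, because rays land on them. Those of odd period are bounded by arcs of parabolic parameters, and this has unusual consequences. Hubbard and Schleicher \cite{HS} used these arcs to show that $\M$ is not path connected. Inou and Mukherjee \cite[Theorem 1.1]{IM} proved that no parameter ray lands on a component of odd period $k>1$.

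Parameter rays are not defined by the Riemann map, so this last theorem does not prevent other curves from landing, and sometimes they do. The components of period $1$, and those of period $3$ in the tricorn, have undecorated arcs \cite[\S5]{IM}. Answering a question in \cite{HS}, Inou and Kawahira \cite{IK} found one such component of the tricorn in every large odd period; their examples have real centers tending to $-2$. In the other direction, it was expected on numerical grounds that there are no undecorated arcs of high period away from the real line \cite[\S5, Remark (b)]{IM}, and \cite{IK} shows a component that appears to be inaccessible. Invisible components are known in a family of Newton maps \cite{LM}, but to our knowledge no component of a multicorn has been proved to be inaccessible.

The number of hyperbolic components of $\M$ of odd period $k$ is asymptotic to $d^{k-1}$ \cite[Theorem 1.3]{MNS}. Let $N_d(k)$ be the number of accessible ones. Our main theorem extends non-landing from rays to all curves for almost every component, and gives the exact order of the number of exceptions in the tricorn. We call the three roots of $c^3=-8$ the \emph{tips} of the tricorn.

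\begin{theorem}[Number of Accessible Components]\label{main}
There are constants $C,\nu>0$, depending only on $d$, such that the following holds for all large odd $k$.

1) For the tricorn,
\[
\frac1C\,\frac{2^k}{k}\leq N_2(k)\leq C\,\frac{2^k}{k}.
\]
The lower bound holds even for the components with an undecorated arc.

2) For $d\geq3$, we have $N_d(k)\leq Ce^{-\nu k}d^k$. The same bound holds for the accessible components of the tricorn that avoid a given neighborhood of the tips, with constants depending on the neighborhood.
\end{theorem}

In particular, the expectation of \cite{IM} is correct for all but an exponentially small proportion of the components. Nevertheless, it is false as stated.

\begin{theorem}[Non-Real Undecorated Arcs]\label{nonreal}
There is a compact set, disjoint from the three axes of symmetry of the tricorn, which contains hyperbolic components of arbitrarily large odd period having undecorated arcs.
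\end{theorem}

We do not decide whether infinitely many odd period components are accessible when $d\geq3$. Our constants are not explicit, so the proofs do not settle individual components of low period.

Section \ref{background} collects known results. In Section \ref{access}, we show that accessibility forces a horizontal line to fit in the closure of the basin of infinity, viewed in the repelling Fatou coordinate. This is a counterpart to the sufficient condition of \cite{IM,IK}, and it rests on the perturbation technique of \cite{HS,IM}. In Section \ref{renorm}, we deduce that a dynamical ray can turn only by a bounded amount. The quasiconformal comparison with a period one map used there is modeled on \cite{IK}. In Sections \ref{counting} and \ref{tips}, we count the rays with bounded turning. We use a theorem of Zdunik \cite{Z}, a symbolic argument in the spirit of Smirnov \cite{Sm}, and, near the tips, an exact formula for the turning. Section \ref{undecorated} constructs the undecorated arcs.

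\section{Parabolic Arcs and Ecalle Heights}\label{background}
We write $f=f_c$ and $K=K(f_c)$. The letter $C$ and the symbol $\asymp$ refer to constants depending only on $d$, unless we say otherwise. For $t\in\R/\mathbb Z$, we put $t_j=(-d)^jt$, and $\|t\|$ is the distance from $t$ to $0$. Let $G$ be the Green function of $K$, and $\psi=\psi_c$ the inverse B\"ottcher coordinate. We normalize $\arg\psi'$ to vanish at $\infty$. By the distortion theorem,
\begin{equation}\label{bloch}
\Big|\frac{\partial}{\partial\zeta}\log\psi_c'(e^\zeta)\Big|\leq\frac{C}{\Re\zeta}\qquad(c\in\M).
\end{equation}
The map $\Phi(c)=\psi_c^{-1}(c)$ is a homeomorphism from $\C\setminus\M$ onto $\C\setminus\overline{\mathbb D}$ \cite{Na}. It defines external angles and parameter rays $\mathcal R_t$. Dynamical rays are denoted by $R_c(t)$.

Throughout, $H$ is a hyperbolic component of odd period $k>1$, and $D=d^{2k}$. For $c$ in $H$ or on a parabolic arc of $\partial H$, let $U$ be the Fatou component containing $c$, and let $g=f^k$. The Julia set is locally connected, and $g|_{\partial U}$ is conjugate to multiplication by $-d$ on the circle. The following facts are taken from \cite{NS}, \cite[\S\S2, 5, 7]{MNS} and \cite[\S3]{HS}.

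\begin{theorem}[Components of Odd Period]\label{structure}
1) The set $T$ of angles of the rays landing on $\partial U$ is independent of $c$. The rays landing at the fixed points of $g|_{\partial U}$ have angles $t^0<\dots<t^{d+1}$, and $T\subset[t^0,t^{d+1}]$. The rays at $t^0$ and $t^{d+1}$ have period $2k$ and land together, at the \emph{root} of $U$. Every other periodic point of $\partial U$ receives a single ray. The \emph{co-root angles} $t^1,\dots,t^d$ have period $k$, and each angle of period $k$ is a co-root angle of exactly one component.

2) $\partial H$ is a Jordan curve made of $d+1$ parabolic arcs and $d+1$ cusps. The ray $\mathcal R_{t^i}$ accumulates on an arc along which $R_c(t^i)$ lands at the parabolic point.

3) Between $\mathcal R_{t^i}$ and $\mathcal R_{t^{i+1}}$, a component $H_i$ of period $2k$ bifurcates from $H$ across a cusp and the adjacent ends of two arcs; these lie in the interior of $\M$. The multiplier map of $H_i$ is the $(d-1)$-th power of a homeomorphism onto $\mathbb D$. Let the internal ray at angle $0$ be the one tending to $\partial H$. The internal rays at rational angles $x\in(0,1)$ land at distinct parabolic parameters $b_x$ of period $2k$ and multiplier $e^{2\pi i(d-1)x}$. The parameter rays at the characteristic angles of $b_x$ land at $b_x$.
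\end{theorem}

We will also use that
\begin{equation}\label{close}
t^1-t^0\leq d^{-k},\qquad t^{d+1}-t^d\leq d^{-k}
\end{equation}
(compare \cite[\S2.2]{Mu}). Indeed, the Hubbard tree of the center of $H$ meets $\partial U$ only at the root. So it meets each $\partial f^j(U)$ only at internal angles in $\frac1d\mathbb Z$. The sector between the rays at $t^0$ and $t^1$ is attached along the internal angles $(0,\frac1{d+1})$. Hence it avoids the critical point, and is mapped injectively, for $k$ steps. The other sector is similar.

Let $c$ lie on a parabolic arc $\mathcal C$, with parabolic point $z_c\in\partial U$. The attracting and repelling Fatou coordinates at $z_c$ can be chosen to conjugate $g$ to $\sigma(w)=\overline w+\frac12$, and are then unique up to real translations \cite[Lemma 2.3]{HS}. The \emph{critical Ecalle height} $h=h(c)$ is the imaginary part of the attracting coordinate of $c$. It maps $\mathcal C$ homeomorphically onto $\R$. The inverse of the repelling coordinate extends to an entire function $\Psi=\Psi_c$ with $g\circ\Psi=\Psi\circ\sigma$. The set $\widetilde K=\Psi^{-1}(K)$ contains an upper and a lower half-plane. Let $\widetilde K^+$ and $\widetilde K^-=\sigma(\widetilde K^+)$ be its components containing them.

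Suppose that $R_c(t)$ lands at $z_c$. On the right half-plane $\HH$, put $P(\zeta)=\psi_c(e^{2\pi it+\zeta})$. There is a univalent map $\kappa=\kappa_c$ on $\HH$, continuous on $\overline\HH\setminus\{0\}$, with
\[
\Psi\circ\kappa=P,\qquad \kappa(D\zeta)=\kappa(\zeta)+1.
\]
Its image $A$ is a periodic strip, with upper boundary $\kappa(i\R_+)$ and lower boundary $\kappa(-i\R_+)$. The curve $\widetilde R=\kappa(\R_+)$ is the lift of the ray.

The next lemma summarizes parabolic perturbation; see \cite{Do}, \cite[\S4]{HS} and \cite[Lemma 2.5]{IM}.

\begin{lemma}[Perturbed Fatou Coordinates]\label{perturb}
Fix a compact sub-arc $\mathcal C_0\subset\mathcal C$ and a horizontal strip. Let $N$ be a sufficiently thin closed collar on the outer side of $\mathcal C_0$. There is a constant $n_*$, and for $c\in N\setminus\mathcal C_0$ there are a number $v(c)$ and a holomorphic map $\Psi_c$, both continuous in $c$, with the following properties. The map $\Psi_c$ is defined on the part $\Re w>\Re v(c)+n_*$ of the strip, is univalent where $\Re w<0$, and satisfies
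\[
g\circ\Psi_c=\Psi_c\circ\sigma,\qquad g^{2n}(c)=\Psi_c(v(c)+n)\quad(n>n_*).
\]
As $c\to c_*\in\mathcal C_0$, we have $\Psi_c\to\Psi_{c_*}$, $\Re v(c)\to-\infty$ and $\Im v(c)\to h(c_*)$.
\end{lemma}

\begin{lemma}[Known Results on Rays and Arcs]\label{known}
1) Strictly preperiodic parameter rays land at Misiurewicz parameters.

2) If $\mathcal R_{t^i}$ accumulates on $\mathcal C$, then for some $c_*\in\mathcal C$ the lift of $R_{c_*}(t^i)$ has points both above and below the height $h(c_*)$.

3) If $\Psi_c(\R+ih(c))$ is disjoint from $K$, then $c$ lies on an undecorated arc.
\end{lemma}
\begin{proof}
These are \cite[Theorem 4.2]{IM}, the main step in the proof of \cite[Theorem 1.1]{IM}, and \cite[Theorem 2.5]{IK}. We need the last one only for $d=2$.
\end{proof}

\section{Accessible Parameters}\label{access}
The goal of this section is a necessary condition for accessibility. We first locate the curves that can land on $\partial H$.

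\begin{lemma}[Limit Angles]\label{angles}
Along a curve in $\C\setminus\M$ that lands on $\partial H$, the external angle converges to one of $t^0,\dots,t^{d+1}$.
\end{lemma}
\begin{proof}
At the center of $H$, consider a short arc of the Hubbard tree leaving $\overline U$ at the root. No other bounded Fatou component touches the root, and by expansion some image of the arc enters $U$. So the arc contains a homoclinic point of the root, and hence periodic cut points of arbitrarily high period. The set $K\setminus\overline U$ is attached to $\overline U$ only at iterated preimages of the root. Pulling back, we see that each $\theta\notin T$ is separated from $T$ by a rational ray pair whose eventual period does not divide $2k$.

This ray pair moves continuously, without meeting the critical value, near every parameter in $H$, on its parabolic arcs, and in the $H_i$. The same holds near $b_x$, unless the parabolic rays of $b_x$ have that eventual period. Near all these parameters, external angles therefore stay away from $\theta$.

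Fix $i$. For rational $x\in(0,1)$, let $\alpha(x)\in(t^i,t^{i+1})$ be the angle of a ray landing at $b_x\in\partial H_i$. It is strictly monotone in $x$. For the $d-2$ values $x=j/(d-1)$, the angle $\alpha(x)$ is fixed under multiplication by $D$, and it lies in $T$ by the previous paragraph. If $x$ or $1-x$ equals $1/(q(d-1))$, then $q$ rays land at the characteristic parabolic point, and $f^{2k}$ sends each of them to an adjacent one. The characteristic arc has length at most $1/q$, so $\|(D-1)\alpha(x)\|\leq D/q$. Thus the two limits $\alpha(0+)$ and $\alpha(1-)$ are also fixed by $D$. They lie in $T$, again by the previous paragraph.

We have found $d$ distinct angles in $T\cap[t^i,t^{i+1}]$ fixed by $D$. By Theorem \ref{structure}(1), there are exactly $d$ such angles. Hence the two limits are $t^i$ and $t^{i+1}$. Every angle in $(t^i,t^{i+1})$ therefore lies between two rays landing on $\partial H_i\setminus\partial H$. Joined through $H_i$, these rays separate the exterior parameters between them from $\overline H$.

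It follows that the only limits of external angles at $\partial H$ are $t^0,\dots,t^{d+1}$. Along a curve, the set of limits is connected.
\end{proof}

\begin{theorem}[The Horizontal Line]\label{line}
Suppose that a curve in $\C\setminus\M$ lands at $c_0\in\partial H$ with limit angle $t$. Then $R_{c_0}(t)$ lands at the parabolic point, and
\[
\Im\kappa_{c_0}(-iy)\leq h(c_0)\leq\Im\kappa_{c_0}(iy)\qquad\text{for all }y>0.
\]
\end{theorem}
We call $t$ an \emph{access angle} of $c_0$.
\begin{proof}
Let $\mathcal C$ be the arc on which $\mathcal R_t$ accumulates. Let $X$ be a path through $\HH$ from $-i\R_+$ to $i\R_+$, whose two ends are horizontal segments corresponding to periodic rays of periods not dividing $2k$. We claim that
\begin{equation}\label{claim}
c_0\in\mathcal C\quad\text{and}\quad h(c_0)\in\Im\kappa_{c_0}(X).
\end{equation}

Pick a real $x_0\in X$. Put $X'=X\cup[x_0/D,x_0]$ and $Q_n=\bigcup_{j\geq n}D^{-j}X'$. Choose $\mathcal C_0$ with $\mathcal C\cap\partial\M$ in its interior. Replacing $X$ by some $D^{-j}X$, we may assume that $\Re\kappa_c<-1$ on $X'$ for all $c\in\mathcal C_0$. The two periodic rays land at repelling points, so they are stable. Hence for a thin collar $N$, the maps $P_c$ and $\kappa_c=\Psi_c^{-1}\circ P_c$ are defined and jointly continuous on $N\times X'$. Extend $\kappa_c$ to $Q_0$ by $\kappa_c(\zeta/D)=\kappa_c(\zeta)-1$.

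Put $c(\zeta)=\Phi^{-1}(e^{2\pi it+\zeta})$. Call $\zeta\in Q_n\cap\HH$ \emph{regular} if $c=c(\zeta)$ lies in $N$ and $v(c)=\kappa_c(\zeta)$. We show that for large $n$, every point of the connected set $Q_n\cap\HH$ is regular.

Regularity is a closed condition. The two short sides of $N$ lie in $\M$, and $v$ is bounded on the outer side. So for large $n$, a regular $\zeta$ has $c(\zeta)$ in the interior of $N$. For nearby $\zeta'\in D^{-j}X'$ and $c=c(\zeta')$, we have
\[
\Psi_c(v(c)+j)=g^{2j}(c)=P_c(D^j\zeta')=\Psi_c(\kappa_c(\zeta')+j).
\]
By univalence, $\zeta'$ is regular. Thus the condition is also open.

To find a regular point, let $c$ tend along a path in $N\setminus\mathcal C_0$ to the parameter $c_*$ of Lemma \ref{known}(2). By Lemma \ref{perturb}, the point $v(c)$ passes infinitely often from one side of the periodic curve $\kappa_c((0,x_0])$ to the other. So $v(c)=\kappa_c(x)$ for a sequence $c\to c_*$, $x\to0$. For a fixed large $j$, the curve $\kappa_c([D^jx,x_0])$ lies in the domain of $\Psi_c$. Its image is obtained from a segment of $R_c(t)$ by successive pull-backs, so it is part of this ray. Hence $c$ has potential $x$, and its external angle $\theta$ satisfies $D^j\theta=t$. The finitely many solutions $\theta\neq t$ are strictly preperiodic, and are excluded near $c_*$ by Lemma \ref{known}(1). So $x$ is regular.

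Now the given curve must meet each crosscut $c(D^{-j}X\cap\HH)$ with $j$ large, say at $c(\zeta_j)$, and $c(\zeta_j)\to c_0$. Since $\zeta_j$ is regular, $\Re v(c(\zeta_j))\to-\infty$, and so $c_0\in\mathcal C_0$. Taking imaginary parts in the definition of regularity gives \eqref{claim}.

Finally, suppose that the upper boundary of $A$ goes below the height $h(c_0)$. Drop a vertical segment from one of its lowest points to the lower boundary. A small change at the ends of the $\kappa_{c_0}$-preimage of this segment gives a path $X$ violating \eqref{claim}. The lower boundary is treated in the same way.
\end{proof}

\begin{lemma}[The Lifted Ray]\label{lifted}
For an access angle, $\arg\kappa'$ has oscillation at most $C$ on $\R_+$, and $|\Im w-h|\leq C\dist(w,\widetilde K)$ for all $w\in\widetilde R$.
\end{lemma}
\begin{proof}
Let $w=\kappa(x)$. By symmetry, assume that $\Im w\geq h$. Put
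\[
\lambda(\zeta)=\log\frac{\kappa(\zeta)-\kappa(x)}{\log\zeta-\log x},
\]
with the branch for which $\Im\lambda\to0$ at $\infty$. Then $\lambda(x)$ is a branch of $\log(x\kappa'(x))$ that is continuous in $x$. On $-i\R_+$, the numerator and the denominator both lie in the closed lower half-plane, by Theorem \ref{line}. So $|\Im\lambda|\leq\pi$ there.

A normalized univalent function $\phi$ on $\mathbb D$ satisfies $\Re\log(\phi(z)/z)\geq-\log4$. Hence $\log(\phi(z)/z)$ has universally bounded norm in the Hardy space $H^{1/2}$. Apply this to $\kappa$ in the variable $z=(\zeta-x)/(\zeta+x)$. We obtain a point $\zeta\in-i[x,2x]$ with $|\lambda(\zeta)-\lambda(x)|\leq C$. The imaginary part gives $|\arg\kappa'(x)|\leq C$. The real part and Koebe's theorem give
\[
\Im w-h\leq|w-\kappa(\zeta)|\leq Cx|\kappa'(x)|\leq C\dist(w,\widetilde K).\qedhere
\]
\end{proof}

\section{Renormalization and The Turning of Rays}\label{renorm}
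We now return to the dynamical plane by comparing $g$ with a map of period one. The comparison has an error of order $|h|$, which iteration amplifies by a large factor $\Lambda$. The key point is that accessibility forces $|h|\leq C/\Lambda$.

Let $b(h)$ be the parameter of height $h$ on the period one arc that crosses $\R_+$. For $b=b(h)$, the set $K(f_b)$ is a closed Jordan domain, and only the ray at angle $0$ lands at the parabolic point. So $\kappa_b(\HH)$ is the whole preimage of the basin of infinity under $\Psi_b$, and $\kappa_b(d\overline u)=\sigma(\kappa_b(u))$. In particular, $\kappa_b(\R_+)$ meets $\R$. By Koebe's theorem, uniformly in $h$,
\begin{equation}\label{model}
|\kappa_b'(u)|\asymp1/|u|\quad\text{and}\quad|\Im\kappa_b(u)|\leq C\quad\text{on }\Sigma=\{|\arg u|\leq\pi/4\}.
\end{equation}
For $b=b(0)$ everything is real, and $\kappa_b(\Sigma)$ contains a strip $|\Im w|\leq2\eta_0$. On this strip, put $L=\log\Psi_b$. This function is real and increasing on $\R$, and $L(\kappa_b(u))=u+O(e^{-\Re u})$. Hence $|L'|\leq C(1+|L|)$. On each half-strip $\Re w\geq-x_1$, the function $\arg L'$ is bounded and $|L'|$ is comparable to $1+|L|$.

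Let $c$ be on a parabolic arc of $H$. Let $\xi$ be the inverse of the conformal map $f^{k-1}$ from $U$ to the Fatou component $U_0\ni0$. Call $r$ \emph{admissible} if $\xi$ extends univalently to $B(0,r)\supset U_0$. This holds if $B(c,r^d)$ contains $U$ but none of $f(c),\dots,f^{k-1}(c)$. Given an admissible $r$, put
\[
o=\xi(0),\qquad s=\diam U,\qquad \Lambda=\log(r^d/s),\qquad V=B(c,se^{3\Lambda/4}).
\]
Let $V'$ be the component of $g^{-1}(V)$ containing $U$. For large $\Lambda$, Koebe's theorem gives $|\xi'(0)|\asymp s^{1-1/d}$, and
\begin{equation}\label{nested}
V'\subset\xi(B(0,r/2))\subset B(c,Cse^{\Lambda/d})\subset V.
\end{equation}

\begin{lemma}[Straightening]\label{straight}
Let $\Lambda$ be large, $b=b(h)$ and $\epsilon=e^{-\Lambda/(4d)}$. After a real translation of the Fatou coordinate, there are homeomorphisms $\varphi,\widetilde\varphi$ of $\C$ and a number $a$ with $|a|\asymp s$ such that:

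1) $\varphi(\overline U)=K(f_b)$, $\varphi\circ g=f_b\circ\varphi$ on $V'$, and $\widetilde\varphi$ commutes with $\sigma$.

2) $\widehat\Psi=\varphi^{-1}\circ\Psi_b\circ\widetilde\varphi$ agrees with $\Psi$ at $w$ if $\widehat\Psi(w)\in V$, and also if $\Psi(\sigma^{-n}w)\in V'$ for all $n\geq1$.

3) $\widetilde\varphi(w)=w+O(\epsilon(1+|\Im w|))$, and
\[
\log(\varphi^{-1}(e^u)-o)=\log a+u+O(\epsilon(1+|\Re u|)).
\]
If $|h|$ is small, the same holds with $b=b(0)$ and $\epsilon=e^{-\Lambda/(4d)}+|h|$. In that case,
\begin{equation}\label{compare}
\log(\widehat\Psi(w)-o)=\log a+L(w)+O(\epsilon(1+|L(w)|))\qquad(|\Im w|\leq\eta_0).
\end{equation}
\end{lemma}
\begin{proof}
Interpolate between $\xi$ on $B(0,\epsilon r)$ and its affine part outside $B(0,2\epsilon r)$. By Koebe's theorem, this gives a homeomorphism $\widehat\xi$ of $\C$ with Beltrami coefficient $O(\epsilon)$. The map $\widehat g=f\circ\widehat\xi^{-1}$ equals $g$ on $V'=\widehat g^{-1}(V)$. We have $|\widehat g(z)-c|/s\asymp(|z-c|/s)^d$ for $|z-c|\geq Cs$, so every orbit meets the region of interpolation at most once. Hence a quasiconformal map $\varphi$, with Beltrami coefficient $O(\epsilon)$ and conformal on $U$, conjugates $\widehat g$ to some $f_b$. It sends $o$ to $0$ and preserves the critical Ecalle height. After a rotation, $b=b(h)$.

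In the repelling Fatou coordinates, $\varphi$ induces a map $\widetilde\varphi$ that commutes with $\sigma$ and has Beltrami coefficient $O(\epsilon)$. We have $\widehat\Psi=\Psi$ far to the left, and $\widehat g\circ\widehat\Psi=\widehat\Psi\circ\sigma$. This gives (2).

A quasiconformal map $\phi$ of $\C$ that commutes with $w\mapsto w+1$ and has Beltrami coefficient $O(\epsilon)$ satisfies $\phi(w)=\phi(0)+w+O(\epsilon(1+|\Im w|))$. This follows from the Schwarz lemma and holomorphic dependence on the coefficient. Apply it to a logarithmic lift of $\varphi^{-1}-o$, and to $\widetilde\varphi$. Commutation with $\sigma$ forces $\Im\widetilde\varphi(0)=O(\epsilon)$, and (3) follows.

The construction of parabolic arcs by shearing the attracting cylinder \cite[Theorem 3.2]{MNS} conjugates $f_{b(h)}$ to $f_{b(0)}$ with Beltrami coefficient $O(|h|)$. Composing $\varphi$ with this conjugacy gives the last assertion.
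\end{proof}

\begin{theorem}[Bounded Turning]\label{turning}
There are constants $\Lambda_0,C_0$, depending only on $d$, with the following property. Let $c\in\partial H$ have access angle $t$, and let $r$ be admissible with $\Lambda\geq\Lambda_0$. If $P((0,x_*])\subset B(c,(r/2)^d)$, then $\arg P'$ has oscillation at most $C_0$ on $(0,x_*]$.
\end{theorem}
\begin{proof}
\emph{Step 1. The height is small.} Apply Lemma \ref{straight} with $b=b(h)$. The disk $B(c,r^d)$ does not contain $K$, since $f^{k-1}$ has no inverse branch on a disk containing $K$. So some arc $\Gamma\subset K$ runs within $V$ from $\partial U$ to $\partial V$, and meets $\overline U$ only at its initial point. The lifts of $\varphi(\Gamma)$ under $u\mapsto\psi_b(e^u)$ are $2\pi i$-translates of one another. They start on $i\R$ and reach $\Re u\geq\Lambda/2$. At most one of them starts at $0$. The map $\widetilde\varphi^{-1}\circ\kappa_b$ sends each of the others to an arc in $\widetilde K$, attached to a component of $\widetilde\varphi^{-1}(\C\setminus\kappa_b(\HH))$. These two components, and hence the arcs, lie in $\widetilde K^+\cup\widetilde K^-$.

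Now use \eqref{model} for $\Lambda/(2d)\leq\Re u\leq\Lambda/2$, and then invariance under $\sigma$. We get
\begin{equation}\label{dense}
\dist(w,\widetilde K^+\cup\widetilde K^-)\leq C/\Lambda\qquad\text{for all }w\in\kappa_b(\Sigma).
\end{equation}
By Theorem \ref{line} and the symmetry $\sigma$, the set $\widetilde K^+\cup\widetilde K^-$ avoids $\{|\Im w|<|h|\}$. Since $\kappa_b(\Sigma)$ meets $\R$, it follows that $|h|\leq C/\Lambda$.

\emph{Step 2. The ray is close to the real line.} From now on, use Lemma \ref{straight} with $b=b(0)$ and $\epsilon\leq C/\Lambda$. The proof of \eqref{dense} applies again, so that estimate holds on the strip $|\Im w|\leq2\eta_0$. The curve $\widetilde R$ meets this strip. Otherwise it would separate the strip from one of $\widetilde K^\pm$, and by symmetry both would miss the strip. By Lemma \ref{lifted}, the points of $\widetilde R$ in the strip satisfy $|\Im w|\leq C/\Lambda$. By connectedness, so do all points of $\widetilde R$.

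\emph{Step 3. The turning.} Let $E=\sigma^{-1}(\kappa((0,x_*]))$. The connected set $\Psi(E)$ accumulates at $z_c$, and $g$ maps it into $B(c,(r/2)^d)$. So it lies in $\xi(B(0,r/2))$. Likewise $\Psi(\sigma^{-n}E)\subset V'$ for $n\geq1$. Thus $\widehat\Psi=\Psi$ on $E$. By \eqref{nested} and \eqref{compare}, we have $|L|\leq0.6\Lambda$ on a neighborhood of $E$ of definite width, and so $\widehat\Psi=\Psi$ there too.

On $E$, Step 2 gives $|\Im L|\leq C$. By \eqref{compare}, $\arg(\Psi-o)$ has bounded oscillation on $E$. Cauchy's estimate applied to \eqref{compare} gives
\[
\frac{\Psi'}{\Psi-o}=L'+O(\epsilon(1+|L|)).
\]
So for fixed $x_1$ and large $\Lambda$, the function $\arg\Psi'$ has bounded oscillation on $E\cap\{\Re w\geq-x_1\}$. Further to the left, we use that the parabolic germs $Z\mapsto(g(o+aZ)-o)/a$ tend to $f_b$ as $\Lambda\to\infty$. Their Fatou coordinates therefore satisfy $\Psi'(w)\sim\mathrm{const}/w^2$ uniformly. Hence $\arg\Psi'$ has bounded oscillation on all of $E$.

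Finally, differentiating $\Psi\circ\sigma=f\circ\xi^{-1}\circ\Psi$ gives
\[
\overline{\Psi'(\sigma w)}=d\,\big(\xi^{-1}(\Psi(w))\big)^{d-1}\,(\xi^{-1})'(\Psi(w))\,\Psi'(w).
\]
On $\xi(B(0,r/2))$, the arguments of $\xi^{-1}(z)/(z-o)$ and $(\xi^{-1})'(z)$ have bounded oscillation by Koebe's theorem. So $\arg\Psi'$ has bounded oscillation on $\sigma(E)$. Since $P=\Psi\circ\kappa$, Lemma \ref{lifted} finishes the proof.
\end{proof}

The same comparison gives a sufficient condition.

\begin{lemma}[A Free Direction]\label{free}
Let $d=2$ and $\alpha\in\R$. Consider a sequence of components $H$ with radii $r'=o(r)$. Suppose that, uniformly for $c$ on the parabolic arcs of $H$:

1) $r$ is admissible, and $\diam U=o(r'^2)$;

2) $2\arg\xi'(0)\equiv3\alpha+o(1)\pmod{2\pi}$;

3) $\arg(z-c)$ stays away from $\alpha$ for $z\in K$ with $|\xi'(0)|r'/2\leq|z-c|\leq2r'^2$.

\noindent Then all but finitely many of these components have an undecorated arc.
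\end{lemma}
\begin{proof}
Here $\Lambda\to\infty$. Compare $g(z)=c+\overline{\xi^{-1}(z)}^{\,2}$ with Lemma \ref{straight} on bounded sets of the variable $(z-o)/a$. This gives
\[
a=\overline{(a/\xi'(0))}^{\,2}(1+o(1)),\qquad g(c)-c=a\,\overline{b(h)}^{\,2}(1+o(1)).
\]
By the first relation, $\arg a$ is within $o(1)$ of one of the three directions $\alpha+2\pi j/3$. The function $g(c)-c$ is continuous and non-zero on $\partial H$, so $j$ is constant on each arc. The arc $b(\R)$ has endpoints $\frac34e^{\pm\pi i/3}$. Hence along the arc with label $j$, the argument of $g(c)-c$ passes from near one of the other two directions to near the remaining one. A closed walk of length three on a triangle uses every edge. So some arc has $j=0$. Let $c$ be its parameter of height $0$.

Define $x_0\in\R$ by $|a|\Psi_b(x_0)=|\xi'(0)|r'$. Then $\Psi_b(x_0)\to\infty$ and $L(x_0)\leq\Lambda/2$. Since $\epsilon\Lambda\to0$, \eqref{compare} gives for $x\leq x_0$ that
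\[
\Psi(x+\tfrac12)-c=\overline{\xi^{-1}(\Psi(x))}^{\,2}=a\,\Psi_b(x)^2(1+o(1)).
\]
For $x\in[x_0-\frac12,x_0]$, these points have argument $\alpha+o(1)$. Their moduli range from $(1+o(1))|\xi'(0)|r'$ to $(1+o(1))r'^2$. By (3), a fundamental segment of $\Psi(\R)$ avoids $K$. So all of $\Psi(\R)$ does, and Lemma \ref{known}(3) applies.
\end{proof}

\section{A Combinatorial Count}\label{counting}
We will show that most angles contain a word that makes the ray turn too much, at a position from which this turning can be pulled back univalently to the critical value.

Every $H$ lies in a wake bounded by two consecutive fixed angles (see the proof of \cite[Lemma 3.3]{IM}). By rotational symmetry we may fix the wake. For $d=2$, we take the angles $\frac13$ and $\frac23$. Let $c$ be on a parabolic arc of $H$. The two fixed dynamical rays land together. They cut the plane into a sector $S\ni c$ of angular width $\frac1{d+1}$, and a sector $\Omega$. The components of $f^{-1}(\Omega)$ are the $d$ rotated copies of $S$. Let $\iota:\Omega\to S'=e^{2\pi i/d}S$ be the corresponding inverse branch. Let $J_n$ be the open arc of angles of $\iota^n(\Omega)$, and put $Y_n=\iota^n(\Omega\cap\{G<1\})$.

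\begin{lemma}[Uniform Contraction]\label{contract}
We have $\dist(Y_1,\partial Y_0)\geq1/C$ and $\diam Y_n\leq C\lambda^n$, where $\lambda<1$ depends only on $d$. In particular, the $Y_n$ shrink to a fixed point $\beta$.
\end{lemma}
\begin{proof}
Suppose that the first bound fails along a sequence of parameters. Then there are $z\in\partial S$ and $z'\in\partial S'$, of potential at most $1$, with $z-z'\to0$. They lie on distinct rays from a fixed finite set, so Koebe's theorem forces $\dist(z,K)\to0$. On a fixed ray, $f$ moves points by a bounded hyperbolic distance in $\C\setminus K$. Hence $f(z)-z\to0$, and similarly $f(z')-e^{-2\pi i/d}z'\to0$. This gives $z\to0$ and $c\to0$, which is impossible.

It follows that the connected set $Y_1$ has bounded hyperbolic diameter in $Y_0$. So $\iota$ contracts the hyperbolic metric of $Y_0$ uniformly.
\end{proof}

Let $t$ be a co-root angle of $H$, and $J$ an arc containing $t_j$. We say that $J$ \emph{pulls back freely from time $j$} if, for $0<i\leq j$, the component of its $(j-i)$-th preimage that contains $t_i$ does not contain $t$. We call $t$ \emph{slowly recurrent} if $\|t_i-t\|\geq d^{-k/4}$ for $0<i<k$.

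\begin{lemma}[The Obstruction]\label{obstruction}
There are constants $n_0,C_1$, depending only on $d$, such that every accessible $c\in\partial H$ has a co-root angle $t$ of $H$ with the following property. Suppose that $t$ is slowly recurrent, $k/2\leq j<k$, $t_j\in J_{n_0}$, and $J_0$ pulls back freely from time $j$. Then
\[
|\arg\psi_c'(e^{x+2\pi it_j})|\leq C_1\qquad\text{for all }x\geq d^{j-k}.
\]
\end{lemma}
\begin{proof}
Let $\theta$ be an access angle of $c$. By \eqref{close}, there is a co-root angle $t$ within $d^{-k}$ of $\theta$. A sector bounded by an iterated preimage of $\partial\Omega$ contains $f^i(\overline U)$ if $t_i$ is one of its angles, and misses it otherwise. So $\Omega$ can be pulled back univalently along $t_j,\dots,t_0$ to a sector $\Omega'\supset\overline U$. By slow recurrence, $\Omega'$ misses $f^i(U)$ for $0<i<k$. Define $r$ by $r^d=\dist(c,\partial\Omega')$.

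The set $Y_{n_0}$ contains $f^j(U)$, and also the part of $R_c(\theta_j)$ below potential $d^{-n_0}$. By Lemma \ref{contract} and Koebe's theorem, the inverse branch $\Omega\to\Omega'$ has bounded distortion on $Y_{n_0}$, and maps it into $B(c,C\lambda^{n_0}r^d)$. For large $n_0$, therefore, $r$ is admissible and Theorem \ref{turning} applies. It shows that $\arg\psi'(e^{x+2\pi i\theta_j})$ has bounded oscillation for $x<d^{-n_0}$. For larger $x$, this function is bounded by the distortion theorem. Since $\|\theta_j-t_j\|\leq d^{j-k}$, we can pass from $\theta_j$ to $t_j$ by \eqref{bloch}.
\end{proof}

Cut the circle at the $d$ preimages of an endpoint $t_*$ of $J_0$. This codes angles by sequences of letters, which are independent and uniformly distributed under Lebesgue measure. A word of length $W$ determines a \emph{cylinder}, which is an arc of length $d^{-W}$.

\begin{lemma}[Free Occurrences]\label{words}
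Let $p>0$. Let $J\not\ni t_*$ be an arc, and $\mathcal W$ a set of words of length $W$ with cylinders in $J$. Assume that a random word of length $2W$ contains a word of $\mathcal W$ with probability at least $p$. Let $I$ be an arc disjoint from $J$ with $|I|\geq d^{-k/4}$. Assume that
\[
\sum_{n\in\mathcal N}d^{-n}\leq1-p,\qquad\text{where }\mathcal N=\{n\geq1:\ (-d)^nI\cap J\neq\emptyset\}.
\]
Then, with at most $C'|I|d^ke^{-\nu k/W}+Ckd^{3k/4}$ exceptions, every $t\in I$ of period $k$ is slowly recurrent and contains a word of $\mathcal W$ starting at a time $j\in[k/2,k-W]$ from which $J$ pulls back freely. Here $C',\nu>0$ depend only on $p$ and $d$.
\end{lemma}
\begin{proof}
The angles with $t_k=t$ are the multiples of $1/(d^k+1)$. For $i\leq k/2$, the condition $\|t_i-t\|<d^{-k/4}$ defines at most $d^i+1$ arcs of total length $2d^{-k/4}$. The substitution $t\mapsto t_i$ exchanges the conditions for $i$ and $k-i$. So at most $Ckd^{3k/4}$ angles are not slowly recurrent.

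Suppose that $t_j\in J$, and that the pull-back of $J$ by $n<j$ steps contains $t$. Then $n\in\mathcal N$, and the $n$ letters before position $j$ repeat the first $n$ letters of $t$. If $t$ is slowly recurrent, then also $n\leq k/4$. Each cylinder of length $k$ contains at most two of our angles. So it suffices to estimate a probability for random words of length $k$ whose first $\lfloor k/4\rfloor$ letters are given.

Read the word from right to left, in a sequence of trials that use fresh letters. In a trial, first read until a word of $\mathcal W$ has been completed, and fail if this has not happened after $2W$ letters. Then read on, and fail as soon as the $n$ further letters repeat the first $n$ letters for some $n\in\mathcal N$, $n\leq k/4$. Start a new trial after each failure.

A trial fails with probability at most $1-p^2$. It fails after more than $2W+n$ letters with probability at most $2^{-n}$. So if $\ell$ is its length, the expectation of $e^{2\nu\ell/W}\mathbf 1_{\rm fail}$ is at most $1-p^2/2$ for some $\nu=\nu(p)>0$. If there is no suitable $j$, then consecutive failed trials use up at least $k/2-2W$ letters. Summing over the number of trials and using Markov's inequality, we see that this has probability at most $C'e^{-\nu k/W}$.
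\end{proof}

\begin{lemma}[Twisting Words]\label{twist}
Let $\mathcal K\subset\M\setminus\{0\}$ be compact, and free of tips if $d=2$. There are $W$ and finitely many cylinders in $J_{n_0}$, given by words of length $W$, such that for each $c\in\mathcal K$ one of them has the following property: for all of its angles $\theta$, we have $|\arg\psi_c'(e^{x+2\pi i\theta})|>C_1$ for some $x\geq d^{-W}$.
\end{lemma}
\begin{proof}
By compactness and continuity of $\psi_c$, it is enough to show that for each $c\in\mathcal K$, the function $\arg\psi_c'$ is unbounded on the sector over $J_{n_0}$. Suppose it is bounded. By Fatou's theorem, $\psi_c'$ has finite non-zero angular limits almost everywhere on $J_{n_0}$. Then harmonic measure is not singular with respect to length \cite[Chapter 6]{Po}. By \cite{Z}, a connected polynomial Julia set with this property is a circle or a segment. Our Julia set is invariant under $f$ and under rotation by $2\pi/d$. So a circle forces $c=0$. A segment forces $d=2$ and $f(c)=-c\neq0$, that is, $c^3=-8$.
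\end{proof}

\section{Near The Tips of The Tricorn}\label{tips}
Near a tip, the Julia set is almost a segment and the rays turn rarely. We now find the rate. Let $d=2$, so that $J_n=2^{-n}(-\frac13,\frac13)$. For a co-root angle $t$ of $H$, define $m$ and $\delta$ by
\[
t\in\tfrac12+(J_m\setminus J_{m+1}),\qquad\delta=2\pi\|t-\tfrac12\|\asymp2^{-m}.
\]
In this section, $o(1)$ refers to $m\to\infty$. It is uniform in $H$ and in $c$ on the parabolic arcs of $H$.

\begin{lemma}[Comparison with The Segment]\label{segment}
We have $c\to-2$ if and only if $m\to\infty$. There is a real $\gamma=o(1/m)$ such that, uniformly for $|w|\geq1$,
\begin{equation}\label{cheb}
\psi(w)+\beta=\frac{(w+1)^2}{w}\,\min(1,|w+1|)^\gamma\,(1+o(1)).
\end{equation}
Every bounded Fatou component $F$ has $\diam F=o(\dist(F,-\beta))$. In particular, $c+\beta=\delta^2(1+o(1))$.
\end{lemma}
\begin{proof}
Since $-c\in Y_m$, we have $|c+\beta|\leq C\lambda^m$. So a limit of $c$ as $m\to\infty$ satisfies $f(c)=-c$, and in our wake it must be $-2$. Near $-2$, the fixed point equation gives $|\beta-2|\leq|c+2|/2$. Hence $|c+2|\leq C\lambda^m$, and we can define $\gamma$ by $|2\beta|=2^{2+\gamma}$.

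For $c=-2$, the $n$-th preimages of $\partial\Omega$ cut $\{G<2^{-n}\}$ into pieces whose diameters tend to $0$ with $n$. For each $n$, their boundaries move continuously with $c$. So as $c\to-2$, the bounded Fatou components shrink uniformly, and $\psi(w)\to w+1/w$ uniformly on $|w|\geq1$. In particular, $t\to\frac12$.

This proves the remaining assertions away from $-\beta$. Let $\mathcal L$ be the Koenigs coordinate of $\iota^2$, with $\mathcal L'(\beta)=1$. It converges to the one for $c=-2$, which sends $2\cosh\zeta$ to $\zeta^2$. The quotient $\mathcal L(\psi(e^\zeta))/(\zeta^2|\zeta|^\gamma)$ is invariant under $\zeta\mapsto\zeta/4$, and tends to $1$ for $\frac14\leq|\zeta|\leq1$, $\Re\zeta\geq0$. As $\psi$ is odd, \eqref{cheb} follows. The same scaling treats the Fatou components near $\pm\beta$.
\end{proof}

Define, with the branches normalized by $\tau(\infty)=1$ and $\ell(\infty)=0$,
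\[
\tau(w)=\frac{w\psi'(w)}{\sqrt{\psi(w)^2-\beta^2}},\qquad \ell(w)=\log\frac{\psi(w)+\beta}{\psi(w)-c}\qquad(|w|>1).
\]
By \eqref{cheb}, we have $|\arg\psi'-\arg\tau|\leq2$ for large $m$.

\begin{lemma}[A Formula for The Turning]\label{formula}
Let $w=e^{x+2\pi i\theta}$ and $w_j=e^{2^jx+2\pi i\theta_j}$. Then
\begin{equation}\label{sum}
\log\tau(w)=\frac12\sum_{j\geq1}\big(\Re\ell(w_j)+(-1)^ji\,\Im\ell(w_j)\big).
\end{equation}
Moreover, for large $m$,
\begin{align}
|\ell(w)|&\leq\frac{C4^{-m}}{x^2+\|\theta-\frac12\|^2}&&\text{if }x\geq2^{2-m}\text{ or }\|\theta-\tfrac12\|\geq2^{-m},\label{far}\\
\Im\ell(w)&=\pi+o(1)&&\text{if }x=o(\delta)\text{ and }\theta\in\tfrac12+2^{-m}[\tfrac1{24},\tfrac1{12}].\label{near}
\end{align}
\end{lemma}
\begin{proof}
Differentiate $\psi(\overline w^2)=f(\psi(w))$, and use $f(z)-\beta=\overline{z^2-\beta^2}$. This gives $\overline{\log\tau(w)}=\log\tau(w_1)+\frac12\ell(w_1)$, and iteration gives \eqref{sum}. By Lemma \ref{segment},
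\[
e^{-\ell(w)}=1-\frac{\delta^2w}{(w+1)^2}(1+o(1))\qquad\text{for }|w+1|\geq\delta^2.
\]
We have $|w+1|^2/|w|\geq x^2+16\|\theta-\frac12\|^2$. On the connected region of \eqref{far} this is at least $3\delta^2$, which proves \eqref{far}. The same formula shows that $\ell(-e^{\delta\zeta})$ converges to $2\log\zeta-\log(\zeta+i)-\log(\zeta-i)$, uniformly on the part in $\HH$ of each compact subset of $\overline\HH\setminus\{0,\pm i\}$. The limit has imaginary part $\pi$ on $i(0,1)$, which proves \eqref{near}.
\end{proof}

Put $\omega(\theta)=\min(1,4^{-m}\|\theta-\frac12\|^{-2})$. This function has integral at most $C2^{-m}$, and it varies by a bounded factor on arcs of length $2^{-m}$.

\begin{lemma}[Averages]\label{average}
Let $I\subset\frac12+2^{-m}[-1,1]$ be an arc with $|I|\asymp2^{-m}$, and let $n\geq1$. The average of $\omega(\theta_n)$ over $\theta\in I$ is at most $C2^{-m}$. So is the average of $\omega$ over the $n$-th preimages of any point of $I$.
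\end{lemma}
\begin{proof}
If $n\leq m-2$, then $\|\theta_n\|\leq\frac14$ on $I$. Otherwise $\theta_n$ is distributed with bounded density. This proves the first claim. The preimages are spaced $2^{-n}$ apart, and are at distance at least $2^{-n-2}$ from $\frac12$. So the second average is at most $C2^{-n}\sum_{l\geq1}\min(1,4^{n-m}l^{-2})\leq C2^{-m}$.
\end{proof}

\begin{lemma}[Twisting Words near A Tip]\label{tipwords}
There is $p>0$ such that for all large $m$, there is a set $\mathcal W$ of words of length $W\asymp2^m$ with the following properties. A random word of length $2W$ contains a word of $\mathcal W$ with probability at least $p$. Every angle $\theta$ beginning with a word of $\mathcal W$ lies in $\frac12+J_{m+1+n_0}$, and satisfies
\[
|\arg\psi_c'(e^{x+2\pi i\theta_{m+1}})|>C_1,\qquad x=2^{m+1-W},
\]
for all $c$ with this value of $m$.
\end{lemma}
\begin{proof}
Choose cylinders $B_0\subset\frac12+J_{m+1+n_0}$ and $B_1\subset\frac12+2^{-m}[\frac1{24},\frac1{12}]$, given by words of length $m+O(1)$. Let $W=\lfloor\eta2^m\rfloor$, where $\eta$ is a small constant, and let $q$ be a large constant. Consider even times $0\leq i_0<\dots<i_q\leq W/2$ with gaps at least $3m$, and the event
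\[
\theta_{i_0}\in B_0,\qquad\theta_{i_1},\dots,\theta_{i_q}\in B_1,\qquad\sum_{i<2W,\ i\notin\{i_0,\dots,i_q\}}\omega(\theta_i)<1.
\]
Up to a bounded factor, $\omega(\theta_i)$ depends on $m$ consecutive letters. These overlap at most one of the prescribed words. By Lemma \ref{average}, the expectation of the sum, given the first two conditions, is at most $C\eta$. Fix $\eta$ so that this is at most $\frac12$. Then the event has probability at least $\frac12|B_0||B_1|^q$. Since $\omega=1$ on $B_0\cup B_1$, the events for different choices of times are disjoint. The number of choices is comparable to $W^{q+1}$. So their union has probability at least some $p=p(q)>0$.

On such an event, apply \eqref{sum} at the angle $\theta_{i_0+m+1}$ and the potential $x=2^{m+1-W}$. The term at time $i$ has potential $2^{i-i_0-W}$. By \eqref{near}, the times $i_1,\dots,i_q$ each contribute $\pm\pi/2+o(1)$ to $\arg\tau$. The signs agree, because these times have the same parity. By \eqref{far}, all other times together contribute at most $C$. Hence $|\arg\psi'|\geq q-C$ at this point. By \eqref{bloch}, this persists, with a larger $C$, if $\theta_{i_0}$ is replaced by any angle with the same first $W$ letters. Take $q>C+C_1$, and let $\mathcal W$ consist of the words obtained in this way.
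\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{main}]
For each accessible $H$, choose an accessible $c\in\partial H$ and the angle $t$ of Lemma \ref{obstruction}. Distinct components give distinct angles, so we count these angles.

\emph{Case 1. $d\geq3$.} Use Lemma \ref{twist}, with $\mathcal K$ the complement of the period one component in $\M$. Apply Lemma \ref{words} to each of its words separately, with $J=J_0$ and $I$ the complementary arc. This is possible because $\sum_{n\geq1}d^{-n}\leq\frac12$. By Lemma \ref{obstruction}, $t$ is an exception for the word associated with $c$. So there are at most $Ce^{-\nu k}d^k$ such angles.

\emph{Case 2. $d=2$ and $m\leq m_0$, for any fixed $m_0$.} By Lemma \ref{segment}, these parameters stay away from the tips. For each $m$, the angle $t$ lies in one of two arcs, on which $t_{m+1}\notin J_0$. So $\sum_{\mathcal N}2^{-n}\leq1-2^{-m_0-1}$, and the argument of Case 1 applies. This also finishes part (2), since $m$ is bounded for components avoiding a neighborhood of the tips.

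\emph{Case 3. $d=2$ and $m>m_0$, where $m_0$ is large.} At most $C2^k/k$ angles have $2^m>k$. For the other values of $m$, apply Lemma \ref{words} to the words of Lemma \ref{tipwords}, with $J=\frac12+J_{m+1}$. Here $1\notin\mathcal N$, so $\sum_{\mathcal N}2^{-n}\leq\frac12$.

Suppose that $t$ is not an exception, and let $j$ be the time obtained. The next images of $J$ are $J_m,\dots,J_0$, and none of them contains $t$. So $J_0$ pulls back freely from time $j'=j+m+1$. Moreover $t_{j'}\in J_{n_0}$ and $2^{m+1-W}\geq2^{j'-k}$. Then Lemmas \ref{obstruction} and \ref{tipwords} contradict each other. Hence $t$ is an exception, and the total number of these is at most
\[
C\sum_{2^m\leq k}\big(2^{k-m}e^{-\nu k2^{-m}}+k2^{3k/4}\big)\leq C\,\frac{2^k}k.\qedhere
\]
\end{proof}

\section{Undecorated Arcs of High Period}\label{undecorated}
In this section $d=2$. Both constructions are applications of Lemma \ref{free}.

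\begin{proof}[Proof of the lower bound in Theorem \ref{main}]
Let $\eta>0$ be small and $k$ large. Choose $m$ with $\eta/(2k)<2^{-m}\leq\eta/k$, and let $I=\frac12+2^{-m}(\frac16,\frac13)$. The number of $t\in I$ with $t_k=t$ is comparable to $\eta2^k/k$. For $0<j<k$, the average of $\omega(t_j)$ over these angles is at most $C2^{-m}$. For $j\leq k/2$, this is a Riemann sum for the first average in Lemma \ref{average}. For $j>k/2$, take $t_j$ as the variable and use the second average, with $n=k-j$. So at least half of these angles satisfy
\begin{equation}\label{small}
\sum_{0<j<k}\omega(t_j)\leq C\eta.
\end{equation}
They have exact period $k$, and at most two of them belong to the same component. It remains to show that these components have undecorated arcs if $\eta$ is small. For this, we check Lemma \ref{free} along any sequence of such angles with $\eta\to0$.

Put $r=\eta^{-1/3}\delta$, $r'=\eta^{-1/6}\delta$ and $r''=\eta^{-1/12}\delta$. All three tend to $0$. By \eqref{small}, we have $\|t_j-\frac12\|\geq r$ for $0<j<k$. By Lemma \ref{segment}, $|f^j(c)-c|>r^2$ and $\diam U=o(\delta^2)$. This proves condition (1).

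Let $P(\zeta)=\psi(e^{2\pi it+\zeta})$. Suppose that $|\arg\zeta|\leq\pi/3$ and $2^{-k}r''\leq|\zeta|\leq r$. In \eqref{sum}, the terms with $j<k$ add up to $O(\eta)$, by \eqref{far} and \eqref{small}. The terms with $j\geq k$ add up to $O(\delta^2/r''^2)$. So $\tau=1+o(1)$, and \eqref{cheb} gives
\begin{equation}\label{derivative}
P'(\zeta)=-2(\zeta+i\delta)(1+o(1)).
\end{equation}

Let $\zeta_0=2^{1-k}r''$ and $y=f^{k-1}(P(\zeta_0))$. By \eqref{cheb}, the part of $R_c(t_{k-1})$ from $y$ to its landing point lies in $B(0,3r'')$. So $P(\zeta_0)=\xi(y)$. At the point $w=\psi^{-1}(y)=\pm i+o(1)$, we again have $\tau=1+o(1)$, so $w\psi'(w)=\pm2i+o(1)$. The chain rule and Koebe's theorem now give
\[
\xi'(0)=\pm2^{1-k}\delta(1+o(1)),\qquad |P(\zeta_0)-c|\leq C2^{-k}\delta r''.
\]
Thus condition (2) holds with $\alpha=4\pi/3$. Integrating \eqref{derivative} from $\zeta_0$, we get
\[
P(\zeta)-c=-\zeta(\zeta+2i\delta)(1+o(1))\qquad\big(|\arg\zeta|\leq\tfrac\pi3,\ \ \tfrac1{10}2^{-k}r'\leq|\zeta|\leq r\big).
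\]
The half-line of argument $4\pi/3$ is the image under $-\zeta(\zeta+2i\delta)$ of a curve in $\{|\arg\zeta|\leq\pi/6\}$. By Rouch\'e's theorem, the image of $P$ contains a sector at $c$ of definite opening about this direction, over the range of radii in condition (3). This image is disjoint from $K$.
\end{proof}

In the second construction, the ray makes one quarter turn at an early time, and the critical orbit then spends a long time near $\beta$.

\begin{proof}[Proof of Theorem \ref{nonreal}]
Let $m$ be odd, let $n\geq2m$ be even, and put
\[
k=m+n+2,\qquad t=\frac12+\frac{2^{n+1}+1}{2(2^k+1)}.
\]
This angle has period $k$, with $t-\frac12\sim2^{-m-2}$ and $t_{m+1}-\frac12\sim2^{-n-2}$. Let $H_{m,n}$ be its component. We check Lemma \ref{free} along any sequence with $m\to\infty$.

Put $y=f^m(c)$ and $c'=f(y)$. Then $c=-\iota^m(y)$ and $c'\in-\iota^n(U_0)$. By the linearization in Lemma \ref{segment}, the maps $\iota^j$ are univalent on $B(0,\frac12)$, and their derivatives at $0$ (in $z$ or $\overline z$) have argument $o(1)$ and modulus comparable to $|2\beta|^{-j}$. So $c'+\beta=o(\delta^2)$. From $\overline y^2=c'-c$, we get
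\begin{equation}\label{offaxis}
y=\pm i\delta(1+o(1)).
\end{equation}
By continuity, the sign is constant on $\partial H_{m,n}$, and we may assume it is constant along the sequence.

The set $-\iota^n(B(0,\frac14))$ lies within $o(\delta^2)$ of $-\beta$, so it misses $c$. Hence $\xi=(-\iota^m)\circ f^{-1}\circ(-\iota^n)$ is univalent on $B(0,\frac14)$. By \eqref{offaxis},
\[
\arg\xi'(0)\equiv\tfrac\pi2+o(1)\pmod\pi,\qquad|\xi'(0)|\asymp\delta\,|c'+\beta|.
\]
By \eqref{cheb}, $K$ lies in a cone $|\arg(z+\beta)|\leq\vartheta$ with $\vartheta\to0$. Take $r=\frac14$ and $r'=\max(\delta,\sqrt\vartheta)$. Then conditions (1) and (2) hold for both $\alpha=\pm\pi/3$. We will use that two points $z_1,z_2$ of the cone with $|z_1-z_2|\geq r'|z_1+\beta|/C$ have an asymptotically real difference.

Let $z\in K$ with $|z-c|\geq|\xi'(0)|r'/2$. We find the possible limits of the direction of $z-c$, passing to subsequences as needed. If $|z-c|/\delta^2$ is bounded below, the limit is real. Otherwise $z=-\iota^m(z')$ with $z'\in K$ and $z'\to0$, and the limit is that of the direction of $-\overline{(z'-y)}$. Since $f(z')$ lies in the cone, $z'/\delta$ tends to a point of the cross $\R\cup[-i,i]$, or to $\infty$ in a real direction. Also, $y/\delta$ tends to an end of the vertical bar of this cross.

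\emph{Case 1. The two limits differ.} Then the limit direction lies in a closed half-plane bounded by $\R$, which is determined by the sign in \eqref{offaxis}.

\emph{Case 2. The two limits agree.} Then $f(z')-c'=2\,\overline{y(z'-y)}(1+o(1))$, and this has modulus at least $r'|c'+\beta|/C$. So $f(z')-c'$ is asymptotically real, and the limit direction of $z-c$ is vertical.

One of the directions $\pm\pi/3$ is therefore avoided, and condition (3) holds. It follows that for some fixed large $m$, all the components $H_{m,n}$ have undecorated arcs. By \eqref{offaxis}, their boundaries lie in the compact set
\[
\{c:\ |c+2|\leq1,\ |\Im f_c^m(c)|\geq2^{-m}\},
\]
which contains no real parameter. So the components themselves lie in $\overline{B(-2,1)}$, at a definite distance from $\R$. The other two axes do not meet this disk.
\end{proof}

\begin{thebibliography}{MNS17}

\bibitem[Dou94]{Do}
A.~Douady.
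\newblock Does a Julia set depend continuously on the polynomial?
\newblock {\em Proc. Sympos. Appl. Math.}, 49:91--138, 1994.

\bibitem[HS14]{HS}
J.~H. Hubbard and D.~Schleicher.
\newblock Multicorns are not path connected.
\newblock In {\em Frontiers in Complex Dynamics}, pages 73--102. Princeton University Press, 2014.

\bibitem[IK22]{IK}
H.~Inou and T.~Kawahira.
\newblock Accessible hyperbolic components in anti-holomorphic dynamics.
\newblock arXiv:2203.12156, 2022.

\bibitem[IM16]{IM}
H.~Inou and S.~Mukherjee.
\newblock Non-landing parameter rays of the multicorns.
\newblock {\em Invent. Math.}, 204:869--893, 2016. arXiv:1406.3428.

\bibitem[LM21]{LM}
R.~Lodge and S.~Mukherjee.
\newblock Invisible tricorns in real slices of rational maps.
\newblock {\em Discrete Contin. Dyn. Syst.}, 41:1755--1797, 2021.

\bibitem[MNS17]{MNS}
S.~Mukherjee, S.~Nakane, and D.~Schleicher.
\newblock On multicorns and unicorns II: bifurcations in spaces of antiholomorphic polynomials.
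\newblock {\em Ergodic Theory Dynam. Systems}, 37:859--899, 2017.

\bibitem[Muk15]{Mu}
S.~Mukherjee.
\newblock Orbit portraits of unicritical antiholomorphic polynomials.
\newblock {\em Conform. Geom. Dyn.}, 19:35--50, 2015.

\bibitem[Nak93]{Na}
S.~Nakane.
\newblock Connectedness of the tricorn.
\newblock {\em Ergodic Theory Dynam. Systems}, 13:349--356, 1993.

\bibitem[NS03]{NS}
S.~Nakane and D.~Schleicher.
\newblock On multicorns and unicorns I: antiholomorphic dynamics, hyperbolic components and real cubic polynomials.
\newblock {\em Internat. J. Bifur. Chaos}, 13:2825--2844, 2003.

\bibitem[Pom92]{Po}
Ch.~Pommerenke.
\newblock {\em Boundary Behaviour of Conformal Maps}.
\newblock Springer, 1992.

\bibitem[Smi00]{Sm}
S.~Smirnov.
\newblock Symbolic dynamics and Collet--Eckmann conditions.
\newblock {\em Internat. Math. Res. Notices}, 2000(7):333--351, 2000.

\bibitem[Zdu90]{Z}
A.~Zdunik.
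\newblock Parabolic orbifolds and the dimension of the maximal measure for rational maps.
\newblock {\em Invent. Math.}, 99:627--649, 1990.

\end{thebibliography}

\end{document}
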